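\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bg}{\bar{\gamma}}
\newcommand{\eqdefa}{\overset{\mathrm{def}}{=}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title[Particle approximation for the Boltzmann equation without cutoff]
{Particle approximation with algebraic rate for the inhomogeneous Boltzmann equation without angular cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the direct simulation Monte Carlo method for the spatially inhomogeneous Boltzmann equation without angular cutoff. The grazing collisions are replaced by collisions with one small angle, which play the role of a Landau operator. We first prove a stability estimate for the particle system whose constant depends neither on the cell size nor on the cutoff. We then deduce an algebraic error bound, in total variation, between the particle system and the original equation. The bound holds for all inverse power laws and for large data, on any time interval on which a smooth solution with Gaussian decay exists. The mean number of particles per cell may tend to infinity arbitrarily slowly as the mesh is refined.
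\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Boltzmann equation}
This paper is concerned with the approximation by stochastic particles of the spatially inhomogeneous Boltzmann equation
\begin{equation}\label{boltz}
\partial_t f+v\cdot\nabla_x f=Q(f,f).
\end{equation}
The unknown $f(t,\cdot)$ is a probability density in the variable $z=(x,v)\in\Omega\eqdefa\TT^3\times\R^3$, where $\TT^3=(\R/\mathbb{Z})^3$. The collision operator is
\[
Q(q,m)(v)\eqdefa\int_{\R^3}\int_{\Sp^2}(q'_*m'-q_*m)\,B(v-v_*,d\sigma)\,dv_*.
\]
Stars and primes indicate evaluation at $v_*$ and at the velocities
\[
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad v'_*=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma .
\]
We set $\mathbf{k}=(v-v_*)/|v-v_*|$ and write $\sigma=\cos\theta\,\mathbf{k}+\sin\theta\,\omega$, where $\theta\in[0,\pi]$ and $\omega$ runs over the unit circle orthogonal to $\mathbf{k}$.

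\subsection{Assumptions on the collision kernel}
We make three assumptions.
\begin{itemize}
\item (A-1) There is a nonnegative measure $\beta$ on $(0,\pi]$ such that
\[
B(v-v_*,d\sigma)=|v-v_*|^\gamma\,\beta(d\theta)\,\frac{d\omega}{2\pi}.
\]
\item (A-2) There are $0\le s<1$ and $K\ge1$ such that
\[
\int\min\{1,\theta^2/\theta_0^2\}\,\beta(d\theta)\le K\theta_0^{-2s}\qquad\text{for all }0<\theta_0\le1 .
\]
\item (A-3) The parameters satisfy $\gamma>-3$ and $\gamma+2s<2$.
\end{itemize}
For a kernel $|v-v_*|^\gamma b(\cos\theta)d\sigma$ and $0<s<1$, assumption (A-2) follows from the usual bound $\sin\theta\, b(\cos\theta)\lesssim\theta^{-1-2s}$. No lower bound on $b$ is needed. The potential $r^{-(p-1)}$ with $p>2$ gives $\gamma=\frac{p-5}{p-1}$ and $s=\frac1{p-1}$, so every inverse power law is admissible. Hard spheres correspond to $\gamma=1$ and $s=0$.

\subsection{Existing results, motivations and difficulties}
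When $\beta$ has infinite mass, a particle collides infinitely often, and a simulation has to modify the kernel. Discarding the angles $\theta\le\epsilon$ costs an error $\epsilon^{2-2s}$, which is poor when $s$ is close to $1$. He and Zhou \cite{hz} replaced the discarded collisions by a multiple of the Landau operator. For the spatially homogeneous equation with hard potentials they obtained the error $\epsilon^{3-2s}$. A similar compensation had been used for the Kac equation by Fournier and Godinho \cite{fg}. The purpose of \cite{hz} was to prepare a particle method, and the convergence of such a method was left there as a future problem. We treat this problem for the full equation \eqref{boltz}.

It is classical to simulate the Landau operator by binary collisions with small angles, see \cite{bn}. Accordingly, for $0<\epsilon\le1$ we set
\begin{equation}\label{betaeps}
\beta^\epsilon\eqdefa\mathbf{1}_{\theta>\epsilon}\,\beta+\Big(\epsilon^{-2}\int_{(0,\epsilon]}\theta^2\beta(d\theta)\Big)\,\mathrm{Dirac}_{\epsilon}.
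\end{equation}
The mass of $\beta^\epsilon$ is at most $K\epsilon^{-2s}$. Moreover $\beta^\epsilon$ satisfies (A-2) with the same constant: the integral in (A-2) is unchanged if $\theta_0\ge\epsilon$, and it is bounded by the mass if $\theta_0<\epsilon$. More generally, given a finite measure $\tilde\beta$ satisfying (A-2) and a number $R\ge1$, we consider the numerical kernel
\begin{equation}\label{numkernel}
\tB(v-v_*,d\sigma)\eqdefa\tilde\Phi(|v-v_*|)\,\tilde\beta(d\theta)\,\frac{d\omega}{2\pi},\qquad\tilde\Phi(\rho)\eqdefa\min\{\rho^\gamma,R\}.
\end{equation}
We denote the associated operator by $\tQ$, and we let $\Lambda\ge1$ be any upper bound for $R\,\tilde\beta((0,\pi])$.

Divide $\TT^3$ into cubic cells of side $h$, with $1/h$ an integer, and choose a time step $\tau$. Take $N$ particles $Z_i=(X_i,V_i)$. The mean number of particles per cell is
\[
n\eqdefa Nh^3 .
\]
One step of the direct simulation Monte Carlo (DSMC) method has two stages.
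\begin{itemize}
\item \emph{Free flight.} Each $X_i$ is replaced by $X_i+\tau V_i$.
\item \emph{Collisions.} The positions are frozen for a time $\tau$. During this time, each unordered pair in a common cell jumps from $(V_i,V_j)$ to $(V_i',V_j')$ at rate $n^{-1}\tB(V_i-V_j,d\sigma)$.
\end{itemize}
This is Bird's method \cite{bird} with exponential waiting times, see \cite{rw}. The number $R$ is the majorant in the acceptance--rejection of candidate pairs. We will prove that, for a suitable choice of $\epsilon$ and $R$, the error is
\[
O\big(h+\tau+n^{-\mu}(\log n)^{5/4}\big),\qquad \tfrac1{12}<\mu\le\tfrac14 .
\]

There are three difficulties. First, the interaction has size $h^{-3}$, and we have no useful a priori bound on the number of particles in a cell. Second, the collision rate $\Lambda$ has to grow like a power of $n$, so a factor $e^{C\Lambda T}$ is not affordable. Third, the relative entropy method \cite{yau,jw} does not apply directly. It would require pointwise control of $f'f'_*/(ff_*)$, although $f$ may vanish. It would also require exponential moments of the squares of the occupation numbers, and these are not bounded uniformly in $N$.

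Our proof writes the law of the particles as the average of a random density $\mathbf{F}_t$. This density follows the master equation and is conditioned, at Poisson times, on an auxiliary sample. The samples are designed so that they increase the entropy at a rate equal to twice the total correlation of $\mathbf{F}_t$, which Gronwall's inequality can absorb. In exchange they produce a dissipation which controls the sum of \emph{all} the pair correlations. A given pair collides at rate at most $\Lambda/n$. Hence this dissipation dominates the failure of molecular chaos as soon as $n$ is large, whatever the value of $h$. The marginals of $\mathbf{F}_t$ are then compared with $f$ by a functional which grows linearly at high densities. In this way crowded cells contribute only in proportion to their mass, and the angular singularity falls only on smooth functions.

Several ingredients come from earlier work. The reduction of correlations by conditioning is known for a fixed measure as the pinning lemma \cite{mont,rt}; see also \cite{eldan}. Renormalization, and the control of the gain term by the entropy dissipation, are due to DiPerna and Lions \cite{dl}. Our comparison with $f$ is modelled on the weak--strong uniqueness argument of Lions \cite{lions}. We also use the change of variables of the cancellation lemma \cite{advw}, and a time-dependent Gaussian weight as in \cite{amuxy}.

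\subsection{Existing numerical results and open problems}
For the spatially homogeneous equation, propagation of chaos is by now well developed. We refer to \cite{mm} for Maxwell molecules and hard spheres, to \cite{fm1,hey,lxz1} for hard potentials without cutoff, to \cite{fm2,lxz2} for moderately soft potentials, and to \cite{fw} for the Landau equation with Coulomb interaction. In these works every particle interacts with all the others.

In the inhomogeneous case, Babovsky and Illner \cite{bi} proved the convergence of Nanbu's scheme for cutoff kernels, without a rate. Wagner \cite{wagner} proved the convergence of Bird's scheme as $N\to\infty$ with $h$ and $\tau$ fixed, the limit being a discretized equation. Graham and M\'el\'eard \cite{gm} obtained a rate in total variation for bounded, spatially mollified kernels. Their constant is exponential in the bound of the kernel, which is $\Lambda h^{-3}$ here. Rezakhanlou \cite{rez} derived the unmollified equation from stochastic hard spheres with interaction range $h$, without a rate, in a regime where $N\gtrsim h^{-6}$. For Newtonian particles with finite range, \eqref{boltz} has been derived on the lifespan of a regular solution in \cite{dhm,oa}. We are not aware of an earlier algebraic error bound for a particle approximation of \eqref{boltz} without cutoff.

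Some questions are not settled here. We need $\Lambda^3$ to be small compared with $n$, so particle systems with infinitely many collisions per unit time, or with an exact diffusion, are not covered. We do not claim that our exponents are optimal. The kernels with $\gamma+2s\ge2$, which are allowed in \cite{hz}, and domains with a boundary are also left aside.

\subsection{Notations and main results}
The following notations are used throughout.
\begin{itemize}
\item We write $\la v\ra=(1+|v|^2)^{1/2}$, $a\wedge b=\min\{a,b\}$, $a_+=\max\{a,0\}$ and $\bg=(\gamma+2s)_+<2$.
\item For probability densities $F,G$, the relative entropy is $H(F|G)=\int F\log(F/G)$.
\item For two laws $F,G$ on $\Omega^N$, we set
\[
\bar d(F,G)\eqdefa\inf\ \frac1N\sum_{i=1}^N\mathbb{P}(Z_i\ne\bar Z_i),
\]
where the infimum is taken over the couplings of $(Z_i)\sim F$ and $(\bar Z_i)\sim G$. Thus $\bar d$ is the least expected fraction of particles that have to be changed to turn one system into the other.
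\item We call $f$ \emph{regular} on $[0,T]$ if $f(t)$ is a probability density for each $t$, $f\in C^4([0,T]\times\Omega)$, and for some $a_0,C_0>0$,
\begin{equation}\label{regular}
|\nabla^j_{t,x,v}f|\le C_0e^{-a_0|v|^2},\qquad 0\le j\le4 .
\end{equation}
\item The letter $C$ and the symbol $\lesssim$ refer to constants which depend only on $\gamma,s,K,T,a_0,C_0$. In particular they do not depend on $N,h,\tau,R,\Lambda,\epsilon$ or $\tilde\beta$.
\item We set $\kappa(x,x_*)=h^{-3}$ if $x$ and $x_*$ are in the same cell, and $\kappa(x,x_*)=0$ otherwise. The cell average is $\Pi q(x,v)=\int\kappa(x,x_*)q(x_*,v)dx_*$. Note that
\begin{equation}\label{kappa}
\int_{\TT^3}\kappa(x,x_*)dx=1,\qquad \frac{\kappa}{N}\le\frac1n .
\end{equation}
\end{itemize}

It is convenient to run both stages in one time variable. If $\tau>0$, let $\alpha(t)=2$ on the first half and $\alpha(t)=0$ on the second half of each interval $[k\tau,(k+1)\tau)$. If $\tau=0$, which means that there is no splitting, let $\alpha=1$. Put $\bar\alpha=2-\alpha$. The law $F^N(t)$ of the particle system is the solution of the master equation
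\begin{equation}\label{master}
\partial_tF+\alpha\sum_iv_i\cdot\nabla_{x_i}F=\frac{\bar\alpha}{N}\sum_{i<j}\kappa(x_i,x_j)\int_{\Sp^2}\big(F(Z^{ij})-F(Z)\big)\tB(v_i-v_j,d\sigma),
\end{equation}
where $Z^{ij}$ is the configuration $Z=(z_1,\dots,z_N)$ after the collision of $i$ and $j$. In particular $F^N(k\tau)$ is the law after $k$ steps of the algorithm.

Our first result is a stability estimate. It bounds the distance between the particle system and any regular $f$ in terms of the residual of $f$.

\begin{thm}\label{main1}
Assume (A-3), and let $\tB$ be given by \eqref{numkernel} with $\tilde\beta$ satisfying (A-2). Let $0\le\tau\le1$ and $n\ge128\Lambda$. Let $f$ be regular on $[0,T]$, and set
\[
\mathcal{R}^2\eqdefa\int_0^T\!\!\int_\Omega\big|\partial_tf+v\cdot\nabla_xf-\tQ(f,f)\big|^2e^{a_0|v|^2/4}dzdt .
\]
Suppose that $H_0\eqdefa\frac1NH(F^N(0)|f(0)^{\otimes N})\le1$. Then
\begin{equation}\label{stab}
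\sup_{0\le t\le T}\bar d\big(F^N(t),f(t)^{\otimes N}\big)\le C\Big(\mathcal{R}+H_0^{1/2}+h+\tau+\Big(\frac{\Lambda^3}{n}\Big)^{1/4}(\log n)^{1/2}\Big).
\end{equation}
\end{thm}

The next two theorems compare the algorithm with the equation without cutoff. Define
\[
\mathfrak{t}(R)\eqdefa\begin{cases}\exp(-a_0R^{2/\gamma}/4),&\gamma>0,\\ 0,&\gamma=0,\\ R^{-(5+\gamma)/|\gamma|},&\gamma<0,\end{cases}
\qquad\quad
\frac1\mu\eqdefa4+\frac{3s}{2-s}+\frac{3(-\gamma)_+}{5+\gamma}.
\]

\begin{thm}\label{main2}
Assume (A-1)--(A-3), and let $f$ be a regular solution of \eqref{boltz} on $[0,T]$. Consider the particle system with $\tilde\beta=\beta^\epsilon$, $0\le\tau\le1$, $n\ge3$ and $F^N(0)=f(0)^{\otimes N}$. Then for $0\le t\le T$,
\begin{equation}\label{err1}
\bar d\big(F^N(t),f(t)^{\otimes N}\big)\le C\Big(h+\tau+\epsilon^{4-2s}+\mathfrak{t}(R)+\Big(\frac{R^3}{\epsilon^{6s}n}\Big)^{1/4}(\log n)^{1/2}\Big).
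\end{equation}
In particular, choose
\begin{equation}\label{choice}
\epsilon=n^{-\frac{\mu}{4-2s}},\qquad R=\log n\ \text{ if }\gamma\ge0,\qquad R=n^{\frac{\mu|\gamma|}{5+\gamma}}\ \text{ if }\gamma<0 .
\end{equation}
Then
\begin{equation}\label{err2}
\sup_{0\le t\le T}\bar d\big(F^N(t),f(t)^{\otimes N}\big)\le C\mathcal{E},\qquad\mathcal{E}\eqdefa h+\tau+n^{-\mu}(\log n)^{5/4}.
\end{equation}
\end{thm}

\begin{thm}\label{main3}
In the setting of Theorem \ref{main2} with the choice \eqref{choice}, there is a constant $n_0$, with the same dependence as $C$, such that the following estimates hold for $n\ge n_0$ and $0\le t\le T$. The $k$-particle marginals satisfy
\begin{equation}\label{chaos}
\|F^{N,k}(t)-f(t)^{\otimes k}\|_{L^1(\Omega^k)}\le Ck\,\mathcal{E},\qquad 1\le k\le N.
\end{equation}
For every measurable $\phi$ with $|\phi(v)|\le\la v\ra^2$, the cell averages satisfy
\begin{equation}\label{fields}
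\EE\int_{\TT^3}\Big|\frac1N\sum_i\kappa(x,X_i(t))\phi(V_i(t))-\int_{\R^3}f(t,x,v)\phi(v)dv\Big|dx\le C\mathcal{E}\log n .
\end{equation}
The entropy per particle satisfies
\begin{equation}\label{entropic}
\Big|\frac1N\int_{\Omega^N}F^N(t)\log F^N(t)-\int_\Omega f(t)\log f(t)\Big|\le C\mathcal{E}\log n .
\end{equation}
\end{thm}

\begin{rmk}
No relation between $n$ and $h$ is required. The condition $n\to\infty$ is necessary for the convergence in \eqref{fields}. Indeed, for $\phi=1$ the cell average takes its values in $n^{-1}\mathbb{Z}$, so for bounded $n$ it cannot converge to a continuous nonconstant density. The choice $h\sim\tau\sim n^{-\mu}$ gives the error $N^{-\mu/(1+3\mu)}$ up to logarithms.
\end{rmk}

\begin{rmk}
For $\gamma\ge0$ we have $\mu=\frac{2-s}{8-s}>\frac17$, and in all cases $\mu>\frac1{12}$. Theorem \ref{main1} also applies to the plain cutoff $\tilde\beta=\mathbf{1}_{\theta>\epsilon}\beta$. It then gives \eqref{err1} with $\epsilon^{2-2s}$ in place of $\epsilon^{4-2s}$, and the resulting exponent tends to $0$ as $s\to1$. Thus the benefit of the compensation proposed in \cite{hz} persists in the bound for the complete algorithm.
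\end{rmk}

\begin{rmk}
Neither smallness nor positivity of $f$ is assumed. Solutions in Gaussian weighted Sobolev spaces of any order are constructed in \cite[Theorem 1.1]{amuxy}, locally in time for data of any size, when $0<s<\frac12$, $\gamma>-\frac32$ and $\gamma+2s<1$. They are constructed in \cite{gs}, globally in time near a Maxwellian, for all inverse power laws. When the order is high enough, they satisfy \eqref{regular} by Sobolev embedding and the equation. These results are not used in our proofs.
\end{rmk}

\subsection{Plan of the paper}
Section 2 contains three estimates of the collision operators: an upper bound, a consistency estimate, and bounds involving the entropy dissipation. In Section 3 we decompose the law of the particles and prove a first estimate of the pair correlations. The three theorems are proved in Section 4.

\section{Estimates of the collision operators}
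We fix the Maxwellian weight
\begin{equation}\label{weight}
M(t,v)\eqdefa4C_0\,e^{-a(t)|v|^2},\qquad a(t)=\frac{a_0}{4}-\lambda t,\qquad\lambda=\frac{a_0}{8T}.
\end{equation}
It satisfies $\partial_tM=\lambda|v|^2M$, $M'M'_*=MM_*$ and $f\le M/4$. The measure $\tB(v-v_*,d\sigma)dvdv_*$ is invariant under the exchange of $(v,v_*)$ with $(v',v'_*)$, and under the exchange of the two particles. We omit the differentials when all the variables are integrated. For instance,
\begin{equation}\label{weak}
\int\tQ(q,m)\varphi=\int\tB\,q_*m\,(\varphi'-\varphi).
\end{equation}

The first lemma is an upper bound which does not involve $\Lambda$ and requires no regularity of the first argument.

\begin{lem}\label{upper}
For each $t\in[0,T]$ there is a positive linear operator $\mathcal{K}$, acting on functions of $v$, with the following properties. If $m=M$, or if $|\nabla^jm|\le M$ for $j=0,1,2$, then
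\begin{equation}\label{up1}
|\tQ(q,m)|\le\mathcal{K}|q| .
\end{equation}
Moreover,
\begin{gather}
\mathcal{K}M\lesssim\la v\ra^{\bg}M,\qquad\int\mathcal{K}|q|\,dv\lesssim\int\la v\ra^{\bg}|q|\,dv,\label{up2}\\
\int|\varphi|\,\mathcal{K}(M|\psi|)\,dv\lesssim\int\la v\ra^{\bg}M(\varphi^2+\psi^2)\,dv .\label{up3}
\end{gather}
\end{lem}

\begin{proof}
Write $\rho=|v-v_*|$ and $c=\cos\frac\theta2$. Fix $v_*$ and $\theta\le\pi/2$, and set
\[
\mathbf{k}'=c\,\mathbf{k}+\sin\tfrac\theta2\,\omega,\qquad\omega'=\sin\tfrac\theta2\,\mathbf{k}-c\,\omega .
\]
Then $v'-v_*=c\rho\,\mathbf{k}'$ and $v=v'+|v'-v_*|\tan\frac\theta2\,\omega'$. The map $(\mathbf{k},\omega)\mapsto(\mathbf{k}',\omega')$ commutes with rotations, so it preserves the uniform measure on orthonormal pairs. Hence $dv\,d\omega=c^{-3}dv'd\omega'$, as in \cite{advw}.

We use this change of variables in the part of the gain term of \eqref{weak} where $\theta\le\pi/2$ and $|v'-v|\le1$. With $\ell=\rho\tan\frac\theta2$ and $E=\{\theta\le\pi/2:\ \ell\le1\}$, we obtain
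\[
\tQ(q,m)(v)=\int q_*(\mathfrak{I}_1-\mathfrak{I}_2)\,dv_*+\mathfrak{I}_3,
\]
where
\begin{align*}
\mathfrak{I}_1&=\int_E\Big(c^{-3}\tilde\Phi(\rho/c)\int m(v+\ell\omega)\frac{d\omega}{2\pi}-\tilde\Phi(\rho)m(v)\Big)\tilde\beta(d\theta),\\
\mathfrak{I}_2&=\tilde\Phi(\rho)\,m(v)\,\tilde\beta(E^c),\\
\mathfrak{I}_3&=\iint\mathbf{1}_{\{\theta>\pi/2\text{ or }|v'-v|>1\}}\,q'_*m'\,\tB(v-v_*,d\sigma)dv_* .
\end{align*}
The angles occurring in $\mathfrak{I}_2$ and $\mathfrak{I}_3$ satisfy $\theta\la\rho\ra\ge1$. On $E$ we have $\theta^2+\ell^2\lesssim\min\{1,\theta^2\la\rho\ra^2\}$. Hence (A-2) with $\theta_0=\la\rho\ra^{-1}$ gives
\begin{equation}\label{angular}
\tilde\beta(\{\theta\la\rho\ra\ge1\})+\int_E(\theta^2+\ell^2)\tilde\beta(d\theta)\lesssim\la\rho\ra^{2s}.
\end{equation}

The ratio $\tilde\Phi(\rho/c)/\tilde\Phi(\rho)$ lies between $c^{|\gamma|}$ and $c^{-|\gamma|}$, so
\[
|c^{-3}\tilde\Phi(\rho/c)-\tilde\Phi(\rho)|\lesssim\theta^2\rho^\gamma .
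\]
Since $\omega\perp v-v_*$, we have $|v\cdot\omega|\le|v|\wedge|v_*|$. For both kinds of $m$ and for $0\le r\le1$ it follows that
\[
\Big|\frac{d^2}{dr^2}m(v+r\omega)\Big|\lesssim\la v\cdot\omega\ra^2M(v+r\omega)\lesssim e^{C(|v|\wedge|v_*|)}M(v).
\]
The first order term in the Taylor expansion of $m(v+\ell\omega)$ has mean zero in $\omega$. Setting $W(\rho)=\rho^\gamma\la\rho\ra^{2s}$, we conclude from \eqref{angular} that
\[
|\mathfrak{I}_1|+|\mathfrak{I}_2|\lesssim W(\rho)\,e^{C(|v|\wedge|v_*|)}M(v).
\]
Therefore \eqref{up1} holds with
\[
\mathcal{K}q\eqdefa CM\int W(\rho)e^{C(|v|\wedge|v_*|)}q_*dv_*+\iint\mathbf{1}_{\theta\la\rho\ra\ge1}\,q'_*M'\,\tB(v-v_*,d\sigma)dv_* .
\]

As $\gamma>-3$, we have $\int W(\rho)e^{C|v_*|}M_*dv_*\lesssim\la v\ra^{\bg}$, and likewise with $v$ and $v_*$ exchanged. This gives \eqref{up2} for the first part of $\mathcal{K}$. For the second part we use in addition \eqref{angular}, together with $M'M'_*=MM_*$ for the first inequality and the exchange of $(v,v_*)$ with $(v',v'_*)$ for the second. Finally, positivity gives $2|\varphi|\mathcal{K}(M|\psi|)\le\varphi^2\mathcal{K}M+\mathcal{K}(M\psi^2)$, so \eqref{up3} follows from \eqref{up2}.
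\end{proof}

The consistency of the kernel \eqref{betaeps} is an elementary Taylor expansion.

\begin{lem}\label{consistency}
Let $f$ be regular and $\tilde\beta=\beta^\epsilon$. Then
\[
|Q(f,f)-\tQ(f,f)|\lesssim\big(\epsilon^{4-2s}+\mathfrak{t}(R)\big)e^{-a_0|v|^2/4}.
\]
For $\tilde\beta=\mathbf{1}_{\theta>\epsilon}\beta$, the same bound holds with $\epsilon^{2-2s}$ in place of $\epsilon^{4-2s}$.
\end{lem}

\begin{proof}
Fix $t,x,v,v_*$ and let $\rho=|v-v_*|$. Set
\[
G(y)=f\Big(\frac{v+v_*+y}2\Big)f\Big(\frac{v+v_*-y}2\Big),\qquad\Theta(\theta)=\int G(\rho\sigma)\frac{d\omega}{2\pi}-G(\rho\mathbf{k}).
\]
Then $Q(f,f)=\iint\rho^\gamma\Theta\,d\beta\,dv_*$ and $\tQ(f,f)=\iint\tilde\Phi(\rho)\Theta\,d\tilde\beta\,dv_*$. The function $\Theta$ is even and vanishes at $0$. The function $G$ is also even, so $\nabla G(0)=0$. Using this fact when $\rho\le1$, we get from \eqref{regular}
\[
|\Theta''|+|\Theta^{(4)}|\lesssim L\eqdefa\rho^2\la\rho\ra^2e^{-a_0(|v|^2+|v_*|^2)} .
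\]
Hence $|\Theta|\lesssim L\theta^2$ and $|\Theta-\frac12\Theta''(0)\theta^2|\lesssim L\theta^4$. The measures $\beta$ and $\beta^\epsilon$ agree on $(\epsilon,\pi]$. On $(0,\epsilon]$ they have the same second moment, which is at most $K\epsilon^{2-2s}$. Thus
\[
\Big|\int\Theta\,d(\beta-\beta^\epsilon)\Big|\lesssim\epsilon^{4-2s}L,\qquad\int_{(0,\epsilon]}|\Theta|\,d\beta\lesssim\epsilon^{2-2s}L,\qquad\int|\Theta|\,d\beta\lesssim L .
\]
We have $\int\rho^\gamma L\,dv_*\lesssim e^{-a_0|v|^2/4}$. It remains to check that
\[
\int(\rho^\gamma-R)_+L\,dv_*\lesssim\mathfrak{t}(R)e^{-a_0|v|^2/4}.
\]
If $\gamma>0$, then $|v|^2+|v_*|^2\ge\rho^2/2\ge R^{2/\gamma}/2$ on the support of the integrand, and half of the Gaussian factor gives $\mathfrak{t}(R)$. If $\gamma=0$ the integrand vanishes. If $\gamma<0$ we integrate $\rho^{\gamma+2}$ over the ball $\rho\le R^{1/\gamma}$.
\end{proof}

The last lemma concerns the entropy dissipation of a pair. For a function $G(z,z_*)$ on $\Omega^2$ we write $G'=G(x,v',x_*,v'_*)$. If $G$ is a probability density, we set
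\[
D(G)\eqdefa\frac12\int\kappa\tB\,(G'-G)\log\frac{G'}{G}\in[0,\infty],
\]
where the integral is over $z,z_*$ and $\sigma$.

\begin{lem}\label{dissipation}
Let $X$ and $\varphi$ be functions on $\Omega^2$ such that $\log X$ is bounded and $0\le\varphi\le2$. Then
\begin{gather}
-D(G)-\int\kappa\tB\,G\log\frac{X'}{X}\le\int\kappa\tB\,G\Big(\frac{X'}{X}-1\Big),\label{diss1}\\
\int\kappa\tB\,G\varphi'\le3\int\kappa\tB\,G\varphi+4D(G).\label{diss2}
\end{gather}
\end{lem}

\begin{proof}
The inequality $\log y\le y-1$ gives
\[
G\log\frac{G'}{G}\le G\log\frac{X'}{X}+G'\frac{X}{X'}-G .
\]
Add the same inequality with primed and unprimed quantities exchanged, and integrate against the symmetric measure $\kappa\tB$. This gives \eqref{diss1}. The left side of \eqref{diss2} equals $\int\kappa\tB G'\varphi$, and $G'\le3G+(G'-G)\log(G'/G)$. This gives \eqref{diss2}.
\end{proof}

\section{Decomposition of the particle law: construction and a priori estimates}
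In this section the assumptions of Theorem \ref{main1} are in force. We proceed in three steps. We first record the evolution of the entropy and of the marginals under \eqref{master}. Next we construct the random density $\mathbf{F}_t$. Finally we bound its pair correlations.

The densities considered below need not be symmetric. For a probability density $F$ on $\Omega^N$, we denote by $F_S$ the marginal of $Z_S=(z_i)_{i\in S}$, by $p_i$ the marginal of $z_i$, and by $F_{ij}(z,z_*)$ the marginal of $(z_i,z_j)$. Let
\[
\Psi_0(u)=u\log u-u+1.
\]
The total correlation and the entropy of $F$ are
\[
\mathcal{T}(F)\eqdefa H(F|p_1\otimes\cdots\otimes p_N),\qquad
\mathcal{H}(t,F)\eqdefa\int F\log\frac{F}{M^{\otimes N}}+N\Big(\int_\Omega M-1\Big).
\]
They are related by
\begin{equation}\label{HT}
\mathcal{H}=\mathcal{T}+\sum_i\int_\Omega M\Psi_0(p_i/M)\ \ge\ \mathcal{T}\ \ge\ 0 .
\end{equation}
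Since $M$ is Gaussian, $F$ has finite kinetic energy whenever $\mathcal{H}$ is finite.

We set
\begin{equation}\label{delta}
\delta\eqdefa(8\Lambda/n)^{1/2}\le\frac14
\end{equation}
and introduce the normalized marginal and conditional densities
\begin{equation}\label{defu}
u_i(z)\eqdefa\frac{p_i(z)}{M}+\delta,\qquad u_{ij}(z,z_*)\eqdefa\frac{F_{ij}(z,z_*)}{M\,p_j(z_*)}+\delta .
\end{equation}
Here $M=M(t,v)$, and $u_{ij}=u_i$ where $p_j(z_*)=0$. For a convex $C^1$ function $\Gamma$ on $[\delta,\infty)$ with bounded derivative, let
\begin{gather*}
d_\Gamma(b,a)\eqdefa\Gamma(b)-\Gamma(a)-\Gamma'(a)(b-a)\ge0,\\
\mathcal{J}_\Gamma(t,F)\eqdefa\sum_{i\ne j}\int_{\Omega^2}M\,p_j(z_*)\,d_\Gamma(u_{ij},u_i)\,dzdz_* .
\end{gather*}
We allow $\Gamma$ to depend on $(t,z)$ as a parameter, with $\Gamma(\delta)$ and $\Gamma'$ uniformly bounded. The quantity $\mathcal{J}_\Gamma$ measures the pair correlations. It is finite, since $\mathcal{J}_\Gamma\le4N^2\|\Gamma'\|_\infty$.

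\subsection{The master equation}
The collision operator in \eqref{master} is bounded on $L^1(\Omega^N)$. Hence \eqref{master} defines a linear, positive, mass preserving flow on $L^1$. This flow conserves the kinetic energy. Integrating out the other variables, we find
\begin{equation}\label{marginal}
\partial_tp_i+\alpha\,v\cdot\nabla_xp_i=\bar\alpha\,\mathcal{C}_i,\qquad
\int_\Omega\mathcal{C}_i\,\varphi=\frac1N\sum_{j\ne i}\int\kappa\tB\,F_{ij}\,(\varphi'-\varphi)
\end{equation}
for bounded $\varphi=\varphi(z)$. The function $\mathcal{C}_i$ is bounded in $L^1(\Omega)$ uniformly in time. Thus $p_i$ is absolutely continuous along almost every characteristic, and the chain rule applies to Lipschitz $C^1$ functions of $p_i$.

\begin{lem}\label{Htheorem}
Let $F$ solve \eqref{master} on $[t_1,t_2]\subset[0,T]$, with $\mathcal{H}(t_1,F(t_1))<\infty$. Set $\mathcal{D}\eqdefa\frac1N\sum_{i<j}D(F_{ij})$. Then
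\begin{equation}\label{Hineq}
\mathcal{H}(t_2,F(t_2))-\mathcal{H}(t_1,F(t_1))\le\int_{t_1}^{t_2}\Big(-\bar\alpha\mathcal{D}+\lambda\sum_i\int_\Omega|v|^2(M-p_i)\Big)dt .
\end{equation}
\end{lem}

\begin{proof}
The function $P=M(0)^{\otimes N}$ is a stationary solution of \eqref{master}. If $F(t_1)/P$ lies between two positive constants, these bounds are propagated. Differentiation along the characteristics then gives
\[
\frac{d}{dt}\int P\Psi_0(F/P)=-\frac{\bar\alpha}{2N}\sum_{i<j}\int\kappa\tB\,\big(F(Z^{ij})-F(Z)\big)\log\frac{F(Z^{ij})}{F(Z)}\le-\bar\alpha\mathcal{D}.
\]
The last step is Jensen's inequality for the convex, $1$-homogeneous function $(a,b)\mapsto(a-b)\log(a/b)$. In general we truncate $F(t_1)/P$ to $[1/k,k]$, which decreases $\Psi_0$, and let $k\to\infty$. The solutions converge in $L^1$, and Fatou's lemma yields the integrated inequality. The last term in \eqref{Hineq} comes from the conservation of energy and the identity
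\[
\mathcal{H}(t,F)-\mathcal{H}(0,F)=-\lambda t\sum_i\int|v|^2p_i+N\int\big(M(t)-M(0)\big).\qedhere
\]
\end{proof}

\subsection{Construction of the random density}
Let $S_j^-=\{i:i<j\}$ and $S_j^+=\{i:i>j\}$. For $S=S_j^\pm$ and $z_*\in\Omega$, define
\begin{equation}\label{split}
F^{j,\pm}_{z_*}(Z)\eqdefa F(Z)\,\frac{F_{S\cup\{j\}}(Z_S,z_*)}{F_S(Z_S)\,p_j(z_*)} .
\end{equation}
If $S$ is empty this is $F$ itself. The formula has a simple meaning. Given $Z\sim F$, draw a new point $z_*$ from the conditional law of $z_j$ given $Z_S$. Then $z_*$ has law $p_j$, and \eqref{split} is the law of $Z$ given $z_*$. In particular, it is a probability density for $p_j$-almost every $z_*$. No particle is observed exactly, which would make the entropy infinite.

For a functional $\mathcal{U}(t,F)$ we set
\[
\mathcal{A}\,\mathcal{U}(t,F)\eqdefa\sum_{j=1}^N\sum_\pm\int_\Omega\big(\mathcal{U}(t,F^{j,\pm}_{z_*})-\mathcal{U}(t,F)\big)p_j(z_*)dz_* .
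\]

\begin{lem}\label{onestep}
Let $\mathcal{H}(t,F)<\infty$. Then
\begin{gather}
\int_\Omega F^{j,\pm}_{z_*}\,p_j(z_*)dz_*=F,\label{mean}\\
\mathcal{A}\mathcal{H}=2\mathcal{T},\label{cost}\\
\mathcal{A}\Big(\sum_i\int_\Omega M\,\Gamma(u_i)\Big)\ge\mathcal{J}_\Gamma .\label{gain}
\end{gather}
\end{lem}

\begin{proof}
Identity \eqref{mean} follows directly from \eqref{split}. Taking the logarithm of \eqref{split} and using \eqref{mean}, we get
\begin{equation}\label{info}
\int\mathcal{H}(t,F^{j,\pm}_{z_*})p_j(z_*)dz_*-\mathcal{H}(t,F)=H\big(F_{S\cup\{j\}}\,|\,F_S\otimes p_j\big),\qquad S=S_j^\pm .
\end{equation}
For each sign, the sum of the right sides over $j$ equals $\mathcal{T}(F)$, by the chain rule for the relative entropy. This proves \eqref{cost}.

Fix $i,j$ and a sign. Let $u_i^{z_*}$ be the function $u_i$ associated with $F^{j,\pm}_{z_*}$. By \eqref{mean} its average over $z_*$ is $u_i$, so
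\[
\iint M\big(\Gamma(u_i^{z_*})-\Gamma(u_i)\big)p_j(z_*)dzdz_*=\iint M\,d_\Gamma(u_i^{z_*},u_i)\,p_j(z_*)dzdz_*\ge0 .
\]
If $i\in S_j^\pm$, then the $i$-th marginal of \eqref{split} is $F_{ij}(\cdot,z_*)/p_j(z_*)$, that is, $u_i^{z_*}=u_{ij}(\cdot,z_*)$. Every $i\ne j$ belongs to one of the two sets $S_j^\pm$. Summing, we obtain \eqref{gain}.
\end{proof}

We now define $\mathbf{F}_t$ for $0\le t\le T$. Let $\mathbf{F}_0=F^N(0)$, and attach to each of the $2N$ labels $(j,\pm)$ an independent Poisson clock of rate $1$. Between two rings, $\mathbf{F}_t$ solves \eqref{master}. When the clock $(j,\pm)$ rings, we draw $z_*$ from the $j$-th marginal of the current density $F$ and replace $F$ by $F^{j,\pm}_{z_*}$. These operations are measurable if densities are represented by their values at Lebesgue points. The process serves only in the proof, and the particle system is not modified. From now on $p_i,u_i,\mathcal{H},\mathcal{D},\mathcal{J}_\Gamma$ and so on refer to $\mathbf{F}_t$.

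\begin{prop}\label{process}
We have $\EE\,\mathbf{F}_t=F^N(t)$ and
\begin{equation}\label{entropybound}
\sup_{0\le t\le T}\EE\,\mathcal{H}+\EE\int_0^T\bar\alpha\mathcal{D}\,dt\lesssim N .
\end{equation}
If $|\mathcal{U}|$ is bounded by a multiple of $1+\mathcal{H}$, then the sum of the jumps of $\mathcal{U}(\cdot,\mathbf{F}_\cdot)$ on $[0,t]$ has expectation $\EE\int_0^t\mathcal{A}\,\mathcal{U}$.
\end{prop}

\begin{proof}
Condition on the clocks. By \eqref{info} and \eqref{HT}, each ring at most doubles the expectation of $\mathcal{H}$. Between the rings, $\mathcal{H}$ grows at rate at most $CN$ by \eqref{Hineq}. The number of rings is a Poisson variable, so $\sup_t\EE\mathcal{H}<\infty$. Under the same conditioning, the linearity of \eqref{master} and \eqref{mean} give $\EE\,\mathbf{F}_t=F^N(t)$.

The last assertion is the compensation formula for the Poisson clocks. It applies because the mean absolute jump of $\mathcal{U}$ is bounded by a multiple of $1+\mathcal{H}$. Taking $\mathcal{U}=\mathcal{H}$ and using \eqref{Hineq}, \eqref{cost} and \eqref{HT}, we find
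\[
\EE\,\mathcal{H}(t)+\EE\int_0^t\bar\alpha\mathcal{D}\le\mathcal{H}(0)+CN+2\int_0^t\EE\,\mathcal{H}.
\]
Since $f(0)\le M(0)$, we have $\mathcal{H}(0)\le NH_0+CN\lesssim N$. Gronwall's inequality gives \eqref{entropybound}.
\end{proof}

\subsection{First estimate of the pair correlations}
Let $\zeta(u)=\frac12(2-u)_+^2$. A direct computation gives
\[
d_\zeta(b,a)=\tfrac12(b\wedge2-a\wedge2)^2+(2-a)_+(b-2)_+ .
\]
Consequently,
\begin{equation}\label{zeta}
|b\wedge2-a\wedge2|+\mathbf{1}_{a\le1}(b-2)_+\le\delta+\delta^{-1}d_\zeta(b,a).
\end{equation}
The sum $\mathcal{J}_\zeta$ has $N(N-1)$ terms. The next proposition shows that it is only of order $N\Lambda$.

\begin{prop}\label{apriori}
We have $\displaystyle\EE\int_0^T\mathcal{J}_\zeta\,dt\lesssim N\Lambda$.
\end{prop}

\begin{proof}
Let $\mathcal{U}=\sum_i\int M\zeta(u_i)$, so that $0\le\mathcal{U}\lesssim N$. Let $\varphi_i=-\zeta'(u_i)=(2-u_i)_+$. The time dependence of $M$ contributes
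\[
\lambda\sum_i\int|v|^2M\big(\zeta(u_i)+(u_i-\delta)\varphi_i\big)\ge0
\]
to the derivative of $\mathcal{U}$. Hence, between the rings, \eqref{marginal} and \eqref{diss2} give
\[
\frac{d}{dt}\mathcal{U}\ge-\frac{\bar\alpha}N\sum_{i\ne j}\int\kappa\tB F_{ij}\varphi_i'\ge-\frac{6\Lambda}{N}\sum_{i\ne j}\int_{\Omega^2}\kappa F_{ij}\varphi_i-8\bar\alpha\mathcal{D}.
\]
By the definition of $d_\zeta$,
\[
\varphi_iu_{ij}\le d_\zeta(u_{ij},u_i)+\zeta(u_i)+\varphi_iu_i\le d_\zeta(u_{ij},u_i)+2 .
\]
Since $F_{ij}\le Mp_j(z_*)u_{ij}$, we deduce from \eqref{kappa} that
\[
\frac1N\sum_{i\ne j}\int\kappa F_{ij}\varphi_i\le\frac1n\mathcal{J}_\zeta+CN .
\]
We add the jumps by means of Proposition \ref{process} and \eqref{gain}, and obtain
\[
\Big(1-\frac{6\Lambda}{n}\Big)\EE\int_0^T\mathcal{J}_\zeta\,dt\le\EE\,\mathcal{U}(T)+CN\Lambda+8\,\EE\int_0^T\bar\alpha\mathcal{D}\,dt .
\]
The result follows from $n\ge128\Lambda$ and \eqref{entropybound}.
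\end{proof}

\section{Error estimates to the particle approximation}
We now prove the theorems of Section 1. We use the truncated entropy function
\[
\Psi(u)\eqdefa\Psi_0(u\wedge1),\qquad\Psi'(u)=\log(u\wedge1).
\]
It is convex and nonincreasing. The following inequality between real numbers will remove the correlations from the collision term. Its main feature is that the leading term on the right contains no product $ww_*$, which would be quadratic in the density of a crowded cell.

\begin{lem}\label{pointwise}
Let $\delta\le u\le u_*$ and $\tilde u\ge\delta$. Set $X=(u\wedge1)(u_*\wedge1)$, $w=(u-1)_+$ and $w_*=(u_*-1)_+$. Let $\Xi=\Xi^+-\nu$, where $0\le\nu\le\Lambda$ and $0\le\Xi^+\le\nu/X$. Then
\begin{align*}
(\tilde u-\delta)(u_*-\delta)\,\Xi\le{}&X(1+w+w_*)\,\Xi+3\Lambda\delta u_*\\
&+(u_*-\delta)\Big(\frac n4d_\Psi(\tilde u,u)+\frac\Lambda\delta d_\zeta(\tilde u,u)\Big).
\end{align*}
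\end{lem}

\begin{proof}
Suppose first that $u<1$. Then $X\ge u^2$, so
\[
\Xi\le\Lambda(u^{-2}-1)\le2\Lambda\delta^{-2}(1-u).
\]
By \eqref{delta}, the number $\psi=4\Xi/n$ satisfies $\psi\le1-u$. Hence $\psi\le1$ and $ue^\psi\le1$. The function $\Psi$ lies above its tangent at $ue^\psi$, which means that $d_\Psi(\tilde u,u)\ge\tilde u\psi-u(e^\psi-1)$. Since $e^\psi-1-\psi\le\psi^2$ for $\psi\le1$, we get
\begin{equation}\label{young}
(\tilde u-u)\,\Xi\le\frac n4d_\Psi(\tilde u,u)+\frac4nu\,\Xi^2 .
\end{equation}
We have $u\Xi^+\le\Lambda/\delta$ and $\Xi^2\le(\Xi^+)^2+\Lambda^2$. Therefore
\begin{equation}\label{square}
\frac4nu\,\Xi^2\le\frac{4\Lambda}{n}\Big(\frac{\Xi^+}{\delta}+\Lambda\Big)\le\delta\,\Xi^++\delta\Lambda .
\end{equation}
On the other hand, $(u-\delta)(u_*-\delta)=uu_*-\delta(u+u_*-\delta)$ and $u_*\le u+u_*-\delta\le2u_*$, so
\begin{equation}\label{shift}
(u-\delta)(u_*-\delta)\,\Xi\le uu_*\Xi-\delta u_*\Xi^++2\Lambda\delta u_* .
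\end{equation}
Multiply \eqref{young} by $u_*-\delta\in[0,u_*]$, use \eqref{square}, and add \eqref{shift}. The terms $\delta u_*\Xi^+$ cancel. Since $w=0$ and $uu_*=X(1+w_*)$, the claim follows.

Suppose now that $u\ge1$. Then $X=1$ and $-\Lambda\le\Xi\le0$. As $1\le u\le u_*$, we have $1+w+w_*=u+u_*-1\le(u\wedge2)u_*$. Hence
\begin{align*}
1+w+w_*-(\tilde u-\delta)(u_*-\delta)&\le(u\wedge2)u_*-(\tilde u\wedge2-\delta)(u_*-\delta)\\
&\le(u_*-\delta)\,|\tilde u\wedge2-u\wedge2|+2\delta u_* .
\end{align*}
We multiply by $-\Xi\in[0,\Lambda]$ and apply \eqref{zeta}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}:} There are six steps.

\medskip
\noindent{\it Step 1: The comparison function.}
Let $\xi(t)=\int_0^t(\alpha-1)$, so that $0\le\xi(t)\le t\wedge\frac\tau2$. Let $S=\partial_tf+v\cdot\nabla_xf$, and define
\[
g(t,x,v)=f(t-\xi,x-2\xi v,v),\qquad S^\tau(t,x,v)=S(t-\xi,x-2\xi v,v).
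\]
Then $g(t)$ is a probability density, $g(0)=f(0)$, $0\le g\le M/4$, and
\begin{equation}\label{eqg}
\partial_tg+\alpha\,v\cdot\nabla_xg=\bar\alpha S^\tau .
\end{equation}
By \eqref{regular} and $N^{-1}\le h$, we have for $j=0,1,2$,
\begin{gather*}
|\nabla_v^jg|\lesssim M,\qquad|\nabla_v^j(g-f)|+|S^\tau-S|\lesssim\tau M,\\
\big|\tfrac{N-1}{N}\Pi g-f\big|\lesssim(h+\tau)M .
\end{gather*}
Consider the residual
\begin{align*}
\Upsilon&\eqdefa\tQ\big(\tfrac{N-1}N\Pi g,g\big)-S^\tau\\
&=\tQ\big(\tfrac{N-1}N\Pi g-f,g\big)+\tQ(f,g-f)+(S-S^\tau)+\big(\tQ(f,f)-S\big).
\end{align*}
By Lemma \ref{upper}, the first three terms are bounded by $C(h+\tau)\la v\ra^{\bg}M$. Therefore
\begin{equation}\label{residual}
\int_0^T\!\!\int_\Omega\frac{\Upsilon^2}{M}\,dzdt\lesssim\mathcal{R}^2+h^2+\tau^2 .
\end{equation}

\medskip
\noindent{\it Step 2: The error functional.}
Let $\eta(y)=y^2/2$ for $y\le\frac12$ and $\eta(y)=y/2-1/8$ for $y\ge\frac12$. Set
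\[
y_i=\frac{p_i-g}{M},\qquad r_i=\eta'(y_i)=y_i\wedge\tfrac12,\qquad\chi_i=u_i\wedge1,\qquad w_i=(u_i-1)_+ .
\]
We have $-\frac14\le r_i\le\frac12$, and $0\le u_i-y_i=g/M+\delta\le\frac12$. It follows that
\begin{equation}\label{compare}
w_i\le(y_i-\tfrac12)_+\le w_i+2r_i^2,\qquad w_i+r_i^2\le4\eta(y_i).
\end{equation}
The error functional is
\[
\mathcal{F}\eqdefa\mathcal{H}-\sum_i\int_\Omega M\Psi(u_i)+\frac12\sum_i\int_\Omega M\eta(y_i).
\]
Since $\Psi(u_i)\le\Psi_0(p_i/M)$, identity \eqref{HT} gives
\begin{equation}\label{coercive}
\mathcal{T}+\frac12\sum_i\int M\eta(y_i)\le\mathcal{F}\le\mathcal{H}+CN .
\end{equation}

Put $\bar u=g/M+\delta$, so that $y_i=u_i-\bar u$. The function $u\mapsto\Psi(u)-\eta(u-\bar u)$ is convex. Indeed, $\eta''(u-\bar u)$ equals $1$ for $u<\bar u+\frac12\le1$, where $\Psi''(u)=1/u\ge1$, and it vanishes for larger $u$. This convexity has two consequences.

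First, the function $\Gamma(u)=\Psi(u)-\frac12\eta(u-\bar u)$ satisfies $d_\Gamma\ge\frac12d_\Psi$. So Lemma \ref{onestep} gives
\begin{equation}\label{jumps}
\mathcal{A}\mathcal{F}\le2\mathcal{T}-\tfrac12\mathcal{J}_\Psi\le2\mathcal{F}-\tfrac12\mathcal{J}_\Psi .
\end{equation}
Second, $\Gamma$ lies above its tangent at $\bar u$, that is, $\Gamma(u)\ge u\log\bar u-\bar u+1$. At $t=0$ this yields
\begin{equation}\label{initial}
\begin{aligned}
\mathcal{F}(0)&\le\int F^N(0)\log\frac{F^N(0)}{(f(0)+\delta M)^{\otimes N}}+N\delta\int M(1-\log\bar u)\\
&\le NH_0+CN\delta\log\frac1\delta .
\end{aligned}
\end{equation}

Between the rings, we use \eqref{Hineq}, \eqref{marginal} and \eqref{eqg}. In the integrated sense,
\begin{equation}\label{derivative}
\frac{d}{dt}\mathcal{F}\le\bar\alpha\,\mathfrak{I}_1+\frac{\bar\alpha}2\,\mathfrak{I}_2+\mathfrak{I}_3,
\end{equation}
where
\[
\mathfrak{I}_1=-\mathcal{D}-\sum_i\int\mathcal{C}_i\log\chi_i,\qquad\mathfrak{I}_2=\sum_i\int r_i\,(\mathcal{C}_i-S^\tau),
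\]
and $\mathfrak{I}_3$ collects the terms which contain $\partial_tM$. We have $\Psi(u)-u\Psi'(u)=1-u\wedge1$ and $\eta-y\eta'=-\frac12(\eta')^2$. Hence
\begin{equation}\label{I3}
\begin{aligned}
\mathfrak{I}_3&=\lambda\sum_i\int|v|^2M\Big((1-u_i+\delta)-(1-\chi_i+\delta\log\chi_i)-\frac{r_i^2}4\Big)\\
&\le-\frac\lambda4\sum_i\int|v|^2M(w_i+r_i^2)+CN\delta\log\frac1\delta .
\end{aligned}
\end{equation}
We will bound $\mathfrak{I}_1$ and $\mathfrak{I}_2$ in terms of
\[
\mathcal{W}\eqdefa\sum_i\int_\Omega\la v\ra^{\bg}M\,(w_i+r_i^2).
\]

\medskip
\noindent{\it Step 3: Estimate of $\mathfrak{I}_1$.}
Set
\[
X_{ij}(z,z_*)=\chi_i(z)\chi_j(z_*),\qquad\Xi_{ij}=\int_{\Sp^2}\Big(\frac{X_{ij}'}{X_{ij}}-1\Big)\tB(v-v_*,d\sigma).
\]
Grouping the terms $(i,j)$ and $(j,i)$ in \eqref{marginal}, and applying \eqref{diss1}, we get
\[
\mathfrak{I}_1=\frac1N\sum_{i<j}\Big(-D(F_{ij})-\int\kappa\tB F_{ij}\log\frac{X'_{ij}}{X_{ij}}\Big)\le\frac1N\sum_{i<j}\int_{\Omega^2}\kappa F_{ij}\,\Xi_{ij}.
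\]
Since $0\le X'_{ij}\le1$, the number $\Xi_{ij}$ has the form required in Lemma \ref{pointwise}, with $\nu=\tB(v-v_*,\Sp^2)$. By \eqref{defu},
\[
F_{ij}=MM_*(u_{ij}-\delta)(u_j(z_*)-\delta).
\]
Where $u_i(z)\le u_j(z_*)$, we apply the lemma with $u=u_i(z)$, $u_*=u_j(z_*)$ and $\tilde u=u_{ij}(z,z_*)$. Elsewhere we apply it with $(i,z)$ and $(j,z_*)$ exchanged. By \eqref{kappa} we have $\kappa/N\le1/n$ and $\int\kappa MM_*u_j(z_*)\lesssim1$. Also $\Lambda/(n\delta)\le\delta$. We obtain
\[
\mathfrak{I}_1\le\mathfrak{I}_{1,1}+\frac14\mathcal{J}_\Psi+\delta\mathcal{J}_\zeta+CN\Lambda\delta,
\]
where
\[
\mathfrak{I}_{1,1}=\frac1N\sum_{i<j}\int\kappa\tB\,MM_*\big(1+w_i(z)+w_j(z_*)\big)(X'_{ij}-X_{ij}).
\]
The constant $1$ contributes nothing, because the measure $\kappa\tB MM_*$ is symmetric. Where $w_i(z)>0$ we have $\chi_i=1\ge\chi_i'$, so that $X'_{ij}-X_{ij}\le(\chi_j)'_*-(\chi_j)_*$. Using $M'M'_*=MM_*$, and then Lemma \ref{upper} with $0\le\Pi\chi_j\le1$, we find
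\[
\mathfrak{I}_{1,1}\le\frac1N\sum_{i\ne j}\int_\Omega w_i\,\tQ(M\Pi\chi_j,M)\le\sum_i\int_\Omega w_i\,\mathcal{K}M\lesssim\mathcal{W}.
\]
Thus
\begin{equation}\label{I1}
\mathfrak{I}_1\le C\mathcal{W}+\frac14\mathcal{J}_\Psi+\delta\mathcal{J}_\zeta+CN\Lambda\delta .
\end{equation}

\medskip
\noindent{\it Step 4: Estimate of $\mathfrak{I}_2$.}
Let $Y_i(z,v_*)=\int_{\Sp^2}(r_i'-r_i)\tB(v-v_*,d\sigma)$. Then $|Y_i|\le\Lambda$, and
\[
\int r_i\,\mathcal{C}_i=\frac1N\sum_{j\ne i}\int_{\Omega^2}\kappa\,Mp_j(z_*)\,(u_{ij}-\delta)\,Y_i .
\]
We claim that
\begin{equation}\label{replace}
(u_{ij}-\delta)Y_i\le\Big(\frac gM+r_i\Big)Y_i+\Lambda\big(\delta+\delta^{-1}d_\zeta(u_{ij},u_i)\big).
\end{equation}
If $y_i<\frac12$, then $u_i<1$ and $g/M+r_i=u_i-\delta$. In this case $|u_{ij}-u_i|$ is bounded by the left side of \eqref{zeta}, and \eqref{replace} follows. If $y_i\ge\frac12$, then $r_i$ takes its maximal value, so $Y_i\le0$. Moreover
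\[
\frac gM+r_i\le u_i\wedge2-\delta\le u_{ij}-\delta+|u_{ij}\wedge2-u_i\wedge2|,
\]
and \eqref{replace} again follows from \eqref{zeta}.

Put $\bar p_i=\frac1N\sum_{j\ne i}\Pi p_j$. By \eqref{replace}, \eqref{weak} and \eqref{kappa},
\begin{align*}
\mathfrak{I}_2&\le\sum_i\int r_i\big(\tQ(\bar p_i,g+Mr_i)-S^\tau\big)+\delta\mathcal{J}_\zeta+CN\Lambda\delta\\
&=\mathfrak{I}_{2,1}+\mathfrak{I}_{2,2}+\mathfrak{I}_{2,3}+\delta\mathcal{J}_\zeta+CN\Lambda\delta,
\end{align*}
where
\begin{gather*}
\mathfrak{I}_{2,1}=\sum_i\int r_i\,\tQ(\bar p_i,Mr_i),\qquad
\mathfrak{I}_{2,2}=\frac1N\sum_{i\ne j}\int r_i\,\tQ\big(\Pi(p_j-g),g\big),\\
\mathfrak{I}_{2,3}=\sum_i\int r_i\Upsilon .
\end{gather*}
Write $p_j=g+Mr_j+e_j$, with $e_j=M(y_j-\frac12)_+$. Then $0\le p_j\le M+e_j$. By \eqref{up2} and \eqref{compare},
\begin{equation}\label{excess}
\sum_j\int_\Omega\mathcal{K}(\Pi e_j)\lesssim\sum_j\int_\Omega\la v\ra^{\bg}e_j\lesssim\mathcal{W}.
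\end{equation}
For $\mathfrak{I}_{2,1}$ we use \eqref{weak}, the inequality $r(r'-r)\le\frac12(r'^2-r^2)$ and $\bar p_i\ge0$. With Lemma \ref{upper}, \eqref{excess} and $|r_i|\le1$, this gives
\[
\mathfrak{I}_{2,1}\le\frac12\sum_i\int r_i^2\,\tQ(\bar p_i,M)\le\sum_i\int r_i^2\,\mathcal{K}M+\sum_j\int\mathcal{K}(\Pi e_j)\lesssim\mathcal{W}.
\]
For $\mathfrak{I}_{2,2}$ we apply \eqref{up1} to a multiple of $g$. By \eqref{up3}, \eqref{excess} and $(\Pi|r_j|)^2\le\Pi(r_j^2)$,
\[
\mathfrak{I}_{2,2}\lesssim\frac1N\sum_{i\ne j}\int|r_i|\,\mathcal{K}\big(M\Pi|r_j|+\Pi e_j\big)\lesssim\mathcal{W}.
\]
Finally $\mathfrak{I}_{2,3}\le\mathcal{W}+N\int\Upsilon^2/M$. Altogether,
\begin{equation}\label{I2}
\mathfrak{I}_2\le C\mathcal{W}+\delta\mathcal{J}_\zeta+CN\Lambda\delta+N\int_\Omega\frac{\Upsilon^2}{M}.
\end{equation}

\medskip
\noindent{\it Step 5: Gronwall's inequality.}
Since $\bg<2$, the function $C\la v\ra^{\bg}-\frac\lambda4|v|^2$ is bounded above. By \eqref{compare} and \eqref{coercive},
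\[
C\mathcal{W}-\frac\lambda4\sum_i\int|v|^2M(w_i+r_i^2)\lesssim\sum_i\int M\eta(y_i)\lesssim\mathcal{F}.
\]
Insert \eqref{I3}, \eqref{I1} and \eqref{I2} into \eqref{derivative}, and recall that $0\le\bar\alpha\le2$. Between the rings we get
\[
\frac d{dt}\mathcal{F}\le C\mathcal{F}+\frac12\mathcal{J}_\Psi+3\delta\mathcal{J}_\zeta+CN\delta\Big(\Lambda+\log\frac1\delta\Big)+N\int_\Omega\frac{\Upsilon^2}M .
\]
We add the jumps by Proposition \ref{process}. By \eqref{jumps}, they cancel the term $\frac12\mathcal{J}_\Psi$. The term $\delta\mathcal{J}_\zeta$ is bounded by Proposition \ref{apriori}. With \eqref{residual} and \eqref{initial}, we arrive at
\[
\EE\mathcal{F}(t)\le C\int_0^t\EE\mathcal{F}+CN\Big(H_0+\mathcal{R}^2+h^2+\tau^2+\delta\Lambda+\delta\log\frac1\delta\Big).
\]
Let $\mathcal{E}_0$ denote the quantity in parentheses on the right side of \eqref{stab}. By \eqref{delta}, we have $\delta\Lambda+\delta\log\frac1\delta\lesssim(\Lambda^3/n)^{1/2}\log n$. Gronwall's inequality gives
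\begin{equation}\label{final}
\sup_{0\le t\le T}\EE\mathcal{F}(t)\lesssim N\mathcal{E}_0^2 .
\end{equation}

\medskip
\noindent{\it Step 6: Conclusion.}
We have $|y|\le\sqrt{2\eta(y)}+2\eta(y)$ and $\|p_i-g\|_{L^1}\le2$. Hence $\|p_i-g\|_{L^1}\lesssim(\int M\eta(y_i))^{1/2}$. Also $\|g-f\|_{L^1}\lesssim\tau$. By \eqref{coercive} and \eqref{final},
\begin{equation}\label{L1}
\frac1N\sum_i\EE\|p_i(t)-f(t)\|_{L^1}\lesssim\mathcal{E}_0,\qquad\frac1N\EE\,\mathcal{T}(\mathbf{F}_t)\lesssim\mathcal{E}_0^2 .
\end{equation}
We now use Marton's inequality (\cite{marton}; see also \cite[Chapter 8]{blm}): if $P$ is a product probability measure on $\Omega^N$, then $\bar d(F,P)^2\le H(F|P)/(2N)$ for every probability measure $F$. Taking $P=p_1\otimes\cdots\otimes p_N$, and coupling $P$ with $f(t)^{\otimes N}$ one coordinate at a time, we get
\[
\bar d\big(\mathbf{F}_t,f(t)^{\otimes N}\big)\le\Big(\frac{\mathcal{T}(\mathbf{F}_t)}{2N}\Big)^{1/2}+\frac1{2N}\sum_i\|p_i(t)-f(t)\|_{L^1}.
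\]
By Kantorovich duality, $\bar d(\cdot,f(t)^{\otimes N})$ is a supremum of affine functionals. Since $F^N(t)=\EE\,\mathbf{F}_t$, estimate \eqref{stab} follows from Jensen's inequality and \eqref{L1}. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{main2}:}
Take $\Lambda=KR\epsilon^{-2s}$. If $n<128\Lambda$, then \eqref{err1} is trivial because $\bar d\le1$. Otherwise Theorem \ref{main1} applies with $H_0=0$. Since $f$ solves \eqref{boltz}, Lemma \ref{consistency} gives $\mathcal{R}\lesssim\epsilon^{4-2s}+\mathfrak{t}(R)$. This proves \eqref{err1}.

With the choice \eqref{choice} we have $\epsilon^{4-2s}=n^{-\mu}$ and $\mathfrak{t}(R)\lesssim n^{-\mu}$. For $\gamma>0$ the latter bound uses $\gamma<2$. By the definition of $\mu$,
\[
R^3\epsilon^{-6s}\le n^{1-4\mu}(\log n)^3 .
\]
Inserting these bounds into \eqref{err1}, we obtain \eqref{err2}. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{main3}:}
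By the last inequality we may choose $n_0$ such that $n\ge128\Lambda$ for $n\ge n_0$. Then \eqref{final} and \eqref{L1} hold with $\mathcal{E}_0\lesssim\mathcal{E}\lesssim1$. Fix $t$. By \eqref{err2}, we can couple the particles $Z_i$ with independent variables $\bar Z_i=(\bar X_i,\bar V_i)$ of law $f(t)$, in such a way that the events $A_i=\{Z_i\ne\bar Z_i\}$ satisfy $\frac1N\sum_i\mathbb{P}(A_i)\lesssim\mathcal{E}$.

\medskip
\noindent{\it Step 1: The marginals.}
The density $F^N(t)$ is symmetric. So for each set $I$ of $k$ indices, the left side of \eqref{chaos} is at most $2\sum_{i\in I}\mathbb{P}(A_i)$. Averaging over $I$ gives \eqref{chaos}.

\medskip
\noindent{\it Step 2: The cell averages.}
Both the particle system and $f$ conserve the energy. Hence $\sum_i\EE\la V_i\ra^2=\sum_i\EE\la\bar V_i\ra^2$. As $V_i=\bar V_i$ outside $A_i$, we get for every $L\ge1$,
\[
\frac1N\sum_i\EE\big(\la V_i\ra^2\mathbf{1}_{A_i}\big)=\frac1N\sum_i\EE\big(\la\bar V_i\ra^2\mathbf{1}_{A_i}\big)\lesssim L\mathcal{E}+e^{-a_0L/2}.
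\]
Take $L=C\log n$. By \eqref{kappa}, replacing $Z_i$ by $\bar Z_i$ changes the left side of \eqref{fields} by at most $C\mathcal{E}\log n$. For the independent variables, the cell average at any point $x$ has variance $O(1/n)$, and its mean differs from $\int f\phi\,dv$ by $O(h)$. This proves \eqref{fields}.

\medskip
\noindent{\it Step 3: The entropy.}
By the conservation of mass and energy, the difference in \eqref{entropic} equals
\[
\frac1N\mathcal{H}(t,F^N(t))-\int M\Psi_0(f/M).
\]
Set $\mathcal{G}(p)=\int M\Psi(p/M+\delta)$. On nonnegative functions, $\mathcal{G}$ is Lipschitz in $L^1$ with constant $\log\frac1\delta\le\log n$. Since $f/M+\delta\le1$,
\[
\Big|\mathcal{G}(f)-\int M\Psi_0(f/M)\Big|\lesssim\delta\log\frac1\delta\lesssim\mathcal{E}.
\]
The $i$-th marginal of $F^N(t)$ is $\EE p_i$. By \eqref{HT}, the convexity of $\mathcal{H}$, and the definition of $\mathcal{F}$,
\[
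\sum_i\mathcal{G}(\EE p_i)\le\mathcal{H}(t,F^N(t))\le\EE\,\mathcal{H}(t,\mathbf{F}_t)\le\EE\mathcal{F}(t)+\sum_i\EE\,\mathcal{G}(p_i).
\]
By \eqref{final} and \eqref{L1}, both ends differ from $N\mathcal{G}(f)$ by at most $CN\mathcal{E}\log n$. This proves \eqref{entropic}. \qed

\end{document}
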